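\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fl}{\mathit{Fl}}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\rank}{rank}

\newtheorem*{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}
\title[Orthogonal and symplectic orbit closures as degeneracy loci]{Orthogonal and symplectic orbit closures on the flag variety as degeneracy loci: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wyser's recursive formulas for the equivariant classes of orthogonal and symplectic orbit closures on the flag variety, and for the corresponding degeneracy loci. It needs neither localization nor the Richardson--Springer theory of symmetric subgroups. A rounding rule for rank matrices yields the equations of the orbit closures and the recursion in one step. The Euler class formulas for $SO(2m)$ follow from those for $O(2m)$ and $Sp(2m)$.
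\end{abstract}

\maketitle

Let $X$ be a smooth complex variety carrying a vector bundle $V$ of rank $n$, a complete flag $F_\bullet$ of subbundles, and a nondegenerate form $\gamma\colon V\otimes V\to\mathcal O_X$, either symmetric or skew-symmetric. Call an involution $b\in S_n$ \emph{admissible} if $\gamma$ is symmetric or $b$ has no fixed point. For such $b$, put $r_b(p,q)=\#\{k\le p\mid b(k)\le q\}$ and
\begin{equation}\label{eq:locus}
D_b=\{x\in X\mid \rank(\gamma|_{F_p(x)\times F_q(x)})\le r_b(p,q)\text{ for all }p,q\}.
\end{equation}
The model case is the variety $\Fl$ of complete flags in $\C^n$, with its tautological flag and a constant form. There we write $Y_b$ for $D_b$, and $K=O(n)$ or $Sp(n)$ for the complex isometry group of the form.

Wyser \cite{Wys13} found a recursion for the classes of these loci. To state it, let $x_p=c_1((F_p/F_{p-1})^*)$ and $m=\lfloor n/2\rfloor$, and set
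\[
R=\prod_{\substack{p<q\\ p+q\le n}}(x_p+x_q),\qquad
P=\prod_{\substack{p\le q\\ p+q\le n}}(x_p+x_q)=2^mx_1\cdots x_m\,R.
\]
Let $w_0$ be the longest permutation, $s_i=(i,i+1)$, and $\partial_if=(f-s_if)/(x_i-x_{i+1})$. For an involution $b$, define an involution $s_i*b$ and a number $d=d_i(b)$ by
\[
(s_i*b,\ d)=\begin{cases}(s_ibs_i,\ 1)&\text{if }s_ib\ne bs_i,\\ (s_ib,\ 2)&\text{if }s_ib=bs_i.\end{cases}
\]
Write $b\xrightarrow{i}c$ if $b$ and $c=s_i*b$ are admissible and $b(i)>b(i+1)$.

\begin{main}
\begin{enumerate}
\item[(a)] In $H_K^*(\Fl)$, the class $[Y_{w_0}]$ is $P$ if $\gamma$ is symmetric and $R$ if $\gamma$ is skew-symmetric.
\item[(b)] The $Y_b$, for $b$ admissible, are the closures of the $K$-orbits on $\Fl$. Every admissible involution is reached from $w_0$ by a chain of arrows, and $b\xrightarrow{i}c$ implies $[Y_c]=\frac1d\,\partial_i[Y_b]$.
\item[(c)] $Y_b$ is irreducible unless $\gamma$ is symmetric and $b$ is fixed point-free. In that case it has two components $Y_b^\pm$. In $H^*_{SO(n)}(\Fl)$, with $e$ the Euler class,
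\[ [Y_{w_0}^\pm]=2^{m-1}(x_1\cdots x_m\pm e)\,R, \]
and for $b\xrightarrow{i}c$ the class $\partial_i[Y_b^\pm]$ is $[Y_c^\pm]$ if $d=1$ and $[Y_c]$ if $d=2$.
\item[(d)] If $(V,\gamma,F_\bullet)$ is generic (see Section~\ref{sec:loci}), the resulting polynomials give $[D_b]\in H^*(X)$. When $V$ is oriented, those of \textup{(c)} give the classes of the two parts $D_b^\pm$ of $D_b$.
\end{enumerate}
\end{main}

The proof in \cite{Wys13} verifies the closed orbit formulas group by group, computing normal weights and their signs at all torus fixed points. For the other orbits it draws on Richardson and Springer \cite{RS90,RS94} for the parametrization, the weak order, the degree of each edge, and the closure order. Wyser and Yong \cite{WY17} established the uniform representative $P$, again by localization. Marberg and Pawlowski \cite{MP20} and Hamaker, Marberg and Pawlowski \cite{HMP22} pass from flags to Gram matrices, where the closed orbit is cut out by the vanishing of coordinates. This makes (a) transparent, and our proof of (a) is that observation in the language of bundles. Those two papers take (b) from the earlier ones. The recent treatment of all classical symmetric pairs in \cite{MP26} likewise starts from the general theory, in the form of Brion's sum over paths in the weak order (see \cite{Bri01}).

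Here we prove the whole theorem from linear algebra and the formal properties of Chern classes. The overall plan, a top Chern class followed by $\mathbb P^1$-bundles, is Fulton's \cite{Ful92}. The simplifications are in (b) and (c). For (b), we use the fact that each row of $r_b$ is the average of the two adjacent rows, rounded down at a descent and up at an ascent. Together with a count of lines in a plane, this gives the closures, the recursion and the degrees at once. For (c), we use the fact that $SO(2m)$ and $Sp(2m)$ share a maximal torus, so that the formula for $[Y_{w_0}^\pm]$ follows from the two cases of (a). We also label the components $Y_b^\pm$ intrinsically. This fixes the signs in the recursion, which in \cite[\S2.2.2]{Wys13} are found by a fixed point computation at each step. We have not seen these arguments elsewhere.

Section 1 proves (a) and (b) for both kinds of form together. Section 2 goes through the three connected groups and proves (c). Section 3 deduces (d).

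\section{Preliminaries and general results}

\subsection{Notation and normal bases}
On $\C^n$ we use the symmetric or skew-symmetric form with $\gamma(\be_p,\be_q)=\delta_{p+q,n+1}$ for $p\le q$. Both forms are preserved by the torus $S$ of matrices $\operatorname{diag}(t_1,\dots,t_m,t_m^{-1},\dots,t_1^{-1})$, with a middle entry $1$ inserted if $n$ is odd. Rank functions are defined for $0\le p,q\le n$ and compared entrywise.

A \emph{basis of a flag} $F$ is a basis $v_1,\dots,v_n$ with $F_p=\langle v_1,\dots,v_p\rangle$ for all $p$. It is \emph{normal of type $b$}, for an involution $b$, if $\gamma(v_p,v_q)=\delta_{q,b(p)}$ for $p\le q$. The following version of the Gram--Schmidt process is well known; see \cite{Sze07,BC12}.

\begin{lemma}\label{lem:basis}
Every flag has a normal basis.
\end{lemma}
\begin{proof}
Take any basis of the flag. Let $k$ be least with $\gamma(v_1,v_k)\ne0$, and rescale $v_k$ to make this value $1$. If $k>1$, then $v_1$ is isotropic, and we make $v_k$ isotropic by adding a multiple of $v_1$. Now $H=\langle v_1,v_k\rangle$ is nondegenerate. Project the other $v_j$ orthogonally to $H^\perp$. For $j<k$ this changes $v_j$ only by a multiple of $v_1$, so the flag is unchanged. Apply induction to the flag these vectors span in $H^\perp$.
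\end{proof}

Up to signs, the Gram matrix of a normal basis is the permutation matrix of $b$, so $\rank(\gamma|_{F_p\times F_q})=r_b(p,q)$. Thus $b$ depends only on $F$; we call it the \emph{type} of $F$. It is clearly admissible. Let $Q_b$ be the set of flags of type $b$. Two normal bases of the same type differ by an isometry. Hence the nonempty $Q_b$ are the $K$-orbits, and $Y_b$ is the union of the $Q_a$ with $r_a\le r_b$.

\subsection{Equivariant cohomology}\label{ssec:cohom}
Coefficients are rational. Besides the projection formula and restriction to subgroups, we use three standard facts (see \cite{Ful98,Bri98}).
\begin{enumerate}
\item[(i)] If an invariant section of an equivariant bundle is transverse to zero, the class of its zero locus is the top Chern class.
\item[(ii)] Let $\pi\colon\Fl\to\Fl'$ be the $\mathbb P^1$-bundle that forgets $F_i$. If $\pi$ maps an invariant subvariety $Y$ of pure dimension generically finitely onto $Z$, with degree $d$, then $\partial_i[Y]=\pi^*\pi_*[Y]=d\,[\pi^{-1}Z]$. (Any polynomial is $A+Bx_i$ with $A,B$ symmetric in $x_i,x_{i+1}$, and both operators send it to $B$.)
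\item[(iii)] The restriction $H^*_{SO(n)}(\Fl)\to H_S^*(\Fl)$ is injective. By the projective bundle theorem, $H_S^*(\Fl)$ is free over $H_S^*(\mathrm{pt})=\Q[y_1,\dots,y_m]$, where $y_p=c_1((\C\be_p)^*)$.
\end{enumerate}

\subsection{The closed orbit}
The only permutation $b$ with $b(p)>n-p$ for all $p$ is $w_0$. Therefore
\begin{equation}\label{eq:closed}
Y_{w_0}=Q_{w_0}=\{F\mid \gamma(F_p,F_q)=0\text{ whenever }p+q\le n\}.
\end{equation}
This set contains the standard flag.

\begin{proof}[Proof of \textup{(a)}]
Let $M$ be the vector space of all forms with the same symmetry as $\gamma$. Let $N$ be the bundle on $\Fl$ whose fiber at $F$ is $M$ modulo the forms that vanish on $F_p\times F_q$ whenever $p+q\le n$. Given a basis of $F$, the values of a form on the pairs $(v_p,v_q)$ are coordinates on this fiber, where $p+q\le n$ and $p\le q$ (or $p<q$ in the skew case). A triangular change of basis changes these coordinates triangularly. So $N$ is filtered with quotients $(F_p/F_{p-1})^*\otimes(F_q/F_{q-1})^*$, and its top Chern class is $P$ (or $R$).

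The form $\gamma$ gives a $K$-invariant section of $N$ with zero locus \eqref{eq:closed}. Pulled back to the space $GL(n)$ of bases, this section is the Gram matrix map $GL(n)\to M$ followed by a coordinate projection. The Gram matrix map is a submersion, being an orbit map onto the open set of nondegenerate forms. So the section is transverse to zero, and (i) applies.
\end{proof}

\subsection{The other orbits}\label{ssec:other}
Fix $i$, and let $\pi$ be as in (ii). Say that an involution $b$ \emph{descends} if $b(i)>b(i+1)$ and \emph{ascends} otherwise. A flag descends if its type does.

In the sequence $r_b(i-1,q),\ r_b(i,q),\ r_b(i+1,q)$, the two increments are the indicators of $b(i)\le q$ and of $b(i+1)\le q$. This gives the rounding rule
\begin{equation}\label{eq:round}
r_b(i,q)=\frac{r_b(i-1,q)+r_b(i+1,q)}2,\quad
\begin{cases}\text{rounded down}&\text{if $b$ descends,}\\ \text{rounded up}&\text{if $b$ ascends.}\end{cases}
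\end{equation}
Its first consequence is a version of the lifting property of the Bruhat order (compare \cite[Proposition 2.2.7]{BB05} and \cite{RS90}).

\begin{lemma}\label{lem:lift}
Let $a,b$ be involutions with $r_a(p,q)\le r_b(p,q)$ whenever $p,q\ne i$. If $a$ descends or $b$ ascends, then $r_a\le r_b$.
\end{lemma}
\begin{proof}
The hypothesis excludes the case in which $r_a$ is rounded up and $r_b$ down. So by \eqref{eq:round}, the inequalities at $(i\pm1,q)$ imply the one at $(i,q)$. We obtain it at $(i,q)$ for $q\ne i$, then at $(q,i)$ by symmetry, and finally at $(i,i)$.
\end{proof}

Call two involutions \emph{equivalent} if their rank functions agree outside row $i$ and column $i$. All types occurring in one fiber of $\pi$ are equivalent. By the lemma, equivalent involutions that both ascend or both descend are equal. On the other hand, multiplying a permutation by $s_i$ on either side changes only row $i$ or column $i$ of its rank function, so $b$ is equivalent to $s_i*b\ne b$. Hence \emph{the equivalence classes are the pairs $\{b,s_i*b\}$. One member of each pair ascends, and the other descends and has the smaller rank function.}

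\begin{lemma}\label{lem:fiber}
Let $F$ have type $a$. The fiber of $\pi$ through $F$ contains exactly $d_i(a)$ descending flags, unless $\gamma$ is skew and $d_i(a)=2$, in which case all its flags descend.
\end{lemma}
\begin{proof}
Suppose $d_i(a)=1$, that is, $\{a(i),a(i+1)\}\ne\{i,i+1\}$. Then there is $q\ne i$ such that exactly one of $a(i),a(i+1)$ is at most $q$. The images of $F_{i-1}$ and $F_{i+1}$ in $F_q^*$ then differ in dimension by one. By \eqref{eq:round}, a flag $F'$ of the fiber descends if and only if $F_i'$ has the smaller image. The only such $F_i'$ is the preimage of that image in $F_{i+1}$.

Suppose $d_i(a)=2$, and take a normal basis of $F$. The plane $H=\langle v_i,v_{i+1}\rangle$ is nondegenerate and orthogonal to the other basis vectors. The flags of the fiber are given by $F_i'=F_{i-1}\oplus\ell$, for lines $\ell\subset H$. Replacing $v_i,v_{i+1}$ by a normal basis of $\ell\subset H$ gives a normal basis of $F'$. So $F'$ descends if and only if $\ell$ is isotropic. In the symmetric case $H$ has two isotropic lines, and in the skew case all lines are isotropic.
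\end{proof}

\begin{prop}\label{prop:step}
Suppose $b\xrightarrow{i}c$ and $Y_b=\overline{Q_b}$. Then $Y_c=\pi^{-1}\pi(Y_b)=\overline{Q_c}$, and $\partial_i[Y_b]=d\,[Y_c]$.
\end{prop}
\begin{proof}
Let $Z\subseteq\Fl'$ be defined by the rank inequalities with $p,q\ne i$, which are the same for $b$ and $c$. By Lemma~\ref{lem:lift}, every flag over $Z$ lies in $Y_c$, and every descending flag over $Z$ lies in $Y_b$. By Lemma~\ref{lem:fiber}, each fiber contains a descending flag. Thus $Y_c=\pi^{-1}Z$ and $Z=\pi(Y_b)$.

It follows that $\pi(Q_b)$ is dense in $Z$. By Lemma~\ref{lem:fiber}, a fiber over $\pi(Q_b)$ has exactly $d$ flags of type $b$. (The exceptional case does not arise, since $c$ fixes $i$ when $d=2$.) Its other flags have type $c$, so they lie outside $Y_b$. Hence $Q_c$ is dense in $Y_c$, and $Y_b\to Z$ has degree $d$. Now apply (ii).
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
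An admissible $c\ne w_0$ ascends at some $i$, and then $b=s_i*c$ descends and has a smaller rank function. If $c$ is fixed point-free, it does not commute with $s_i$, since otherwise it would fix $i$. In that case $d=1$ and $b=s_ics_i$ is also fixed point-free. So $b\xrightarrow{i}c$ in all cases, and repeating the step leads back to $w_0$. Starting from \eqref{eq:closed}, apply Proposition~\ref{prop:step} along this chain. It shows that $Q_c$ is nonempty with closure $Y_c$ for every admissible $c$, and the proposition then applies to every arrow.
\end{proof}

\section{The connected groups}

\subsection{$SO(2m+1)$}\label{ssec:odd}
Let $\gamma$ be symmetric, and suppose $b(p)=p$. Negating the vector $v_p$ of a normal basis of type $b$ is an isometry of determinant $-1$ that fixes the flag. So $Q_b$ is a single orbit of the connected group $SO(n)$, and $Y_b$ is irreducible. When $n$ is odd this covers every $b$.

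\begin{remark}
For odd $n$, \cite[Proposition 2.1]{Wys13} starts the recursion from a different representative, namely $(-2)^mR\prod_{p\le m}(x_{m+1}+x_{n+1-p})$. The theorem does not need this, but one can check that it gives the same class as $P$, using the fact that a class in $H_S^*(\Fl)$ is determined by its restrictions to the coordinate flags. At such a flag, $(x_1,\dots,x_n)$ is an arrangement of $0,\pm y_1,\dots,\pm y_m$. If $R\ne0$ there, the positions of each pair $\pm y_k$ add up to at least $n+1$, so $0$ is in a position at most $m+1$. If it is in position $m+1$, all these sums equal $n+1$, so $x_{m+1}+x_{n+1-p}=-x_p$ and the polynomials agree. Otherwise $x_1\cdots x_m=0$, while $-x_{m+1}$ occurs to the right of position $m+1$, so both vanish.
\end{remark}

\subsection{$SO(2m)$}\label{ssec:even}
Let $n=2m$, with $\gamma$ symmetric. By \S\ref{ssec:odd}, only fixed point-free involutions remain to be considered.

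\subsubsection{Parametrization of the orbits}
We first recall the two families of maximal isotropic subspaces and their relation to the Euler class (see \cite{EG95}). Let $U$ be the real span of an orthonormal basis of $\C^n$. As $\sqrt{-1}\,U$ contains no nonzero isotropic vector, taking real parts maps each isotropic $m$-plane $L$ isomorphically onto $U$. Give $L$ the sign $+$ or $-$ according as this map preserves or reverses orientation, with $U$ oriented so that $\langle\be_1,\dots,\be_m\rangle$ is positive. The sign is locally constant, so $SO(n)$ preserves it. A reflection of $U$ reverses it, and hence so does every isometry of determinant $-1$.

A bundle $V$ with structure group $SO(n)$ reduces to the maximal compact subgroup $SO(U)$, so it is the complexification of an oriented real bundle $V_\R$. We normalize its Euler class as $e=(-1)^me(V_\R)$. If $L\subset V$ is an isotropic subbundle of rank $m$ and sign $\pm$, taking real parts identifies $L$ with $V_\R$ and gives
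\begin{equation}\label{eq:euler}
c_m(L^*)=\pm e.
\end{equation}
In particular, the universal class $e\in H^*_{SO(n)}(\mathrm{pt})$ restricts to $y_1\cdots y_m$.

For a flag $F$ of fixed point-free type $b$, define
\[
L(F)=\sum_j F_j\cap F_j^\perp .
\]
In a normal basis, $F_j\cap F_j^\perp=\langle v_p\mid p\le j<b(p)\rangle$. So $L(F)=\langle v_p\mid p<b(p)\rangle$ is an isotropic $m$-plane. Its sign divides $Q_b$ into two sets $Q_b^\pm$, which are preserved by $SO(n)$ and exchanged by the rest of $O(n)$. They are therefore the two $SO(n)$-orbits in $Q_b$, and their closures $Y_b^\pm$ are the irreducible components of $Y_b$.

\subsubsection{Formulas for the closed orbits}
\begin{prop}\label{prop:euler}
$[Y_{w_0}^\pm]=2^{m-1}(x_1\cdots x_m\pm e)\,R$.
\end{prop}
\begin{proof}
By (iii) we may work in $H_S^*(\Fl)$, where $e=y_1\cdots y_m$ is not a zero divisor. Write $Y^\pm=Y_{w_0}^\pm$ and $\xi=x_1\cdots x_m=c_m(F_m^*)$. By the symmetric case of (a),
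\[ [Y^+]+[Y^-]=2^m\xi R. \]
On $Y^\pm$ we have $L(F)=F_m$, so $\xi\,[Y^\pm]=\pm e\,[Y^\pm]$ by \eqref{eq:euler}.

By the skew case of (a), $R$ is the class of the closed \emph{symplectic} orbit. On that orbit $\C^n/F_m\cong F_m^*$, so $\xi^2$ restricts to $(-1)^mc_n(\C^n)=e^2$. Hence $\xi^2R=e^2R$, and
\[
e\,\bigl([Y^+]-[Y^-]\bigr)=\xi\,\bigl([Y^+]+[Y^-]\bigr)=2^m\xi^2R=2^me^2R.
\]
Cancelling $e$ gives $[Y^+]-[Y^-]=2^meR$, and the formula follows.
\end{proof}

\subsubsection{The recursion}
\begin{prop}\label{prop:signs}
Let $b\xrightarrow{i}c$ with $b$ fixed point-free. Then $\partial_i[Y_b^\pm]$ is $[Y_c^\pm]$ if $d=1$, and $[Y_c]$ if $d=2$.
\end{prop}
\begin{proof}
Let $F\in Q_b^\pm$. Exchanging $v_i$ and $v_{i+1}$ in a normal basis gives a flag $F'$ of type $s_ibs_i$ in the same fiber of $\pi$.

If $d=1$, then $(i,i+1)$ is not a cycle of $b$, so $L(F')=L(F)$ and $F'\in Q_c^\pm$. The closed, irreducible, $SO(n)$-stable subset $\pi^{-1}\pi(Y_b^\pm)$ of $Y_c$ thus contains the component $Y_c^\pm$, and so equals it. Also $\pi$ is injective on $Q_b$ by Lemma~\ref{lem:fiber}.

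If $d=2$, the exchange is an isometry of determinant $-1$, so $F'\in Q_b^\mp$. The two flags of type $b$ in the fiber thus have opposite signs, and each of $Y_b^\pm$ maps onto $\pi(Y_b)$ with degree one.

In both cases the claim now follows from (ii).
\end{proof}

\subsection{$Sp(2m)$}
This group is connected, so its orbit closures are irreducible. This completes the proof of (c).

Denote these orbit closures by $Y_b^{Sp}$, keeping $Y_b$ for the orthogonal ones. A fixed point-free $b$ is reached from $w_0$ by arrows with $d=1$, and the same chain serves for $O(2m)$, $SO(2m)$ and $Sp(2m)$. Since $\partial_i$ commutes with multiplication by $e$, we obtain the identity
\begin{equation}\label{eq:three}
[Y_b^\pm]=\tfrac12[Y_b]\pm2^{m-1}e\,[Y_b^{Sp}]\qquad\text{in }H_S^*(\Fl).
\end{equation}
The appendix shows the case $n=4$.

\section{Orbit closures as universal degeneracy loci}\label{sec:loci}
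Return to $(V,\gamma,F_\bullet)$ on $X$. The rank conditions \eqref{eq:locus} define a subvariety $\mathcal Y_b$ of the flag bundle $\Fl(V)$, with fiber $Y_b$. The flag $F_\bullet$ is a section $\sigma\colon X\to\Fl(V)$, and $D_b=\sigma^{-1}\mathcal Y_b$. As in \cite[\S3.1]{Wys13}, \emph{generic} means that $[D_b]=\sigma^*[\mathcal Y_b]$. This holds, for example, if each component of $D_b$ has a point at which $\sigma$ meets the smooth locus of $\mathcal Y_b$ transversally \cite[\S8.2]{Ful98}.

The isometries $\C^n\to V_x$ form a principal $K$-bundle on $X$. For symmetric $\gamma$, an \emph{orientation} of $V$ is a reduction of this bundle to $SO(n)$. It is needed to define $e$ and to tell the two signs apart, and \cite{Wys13} assumes it by working over $BSO(n)$. Given an orientation and a fixed point-free $b$, the variety $\mathcal Y_b$ has two irreducible components $\mathcal Y_b^\pm$, with fibers $Y_b^\pm$. The two parts of $D_b$ are $D_b^\pm=\sigma^{-1}\mathcal Y_b^\pm$, and genericity for them means that $[D_b^\pm]=\sigma^*[\mathcal Y_b^\pm]$.

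\begin{proof}[Proof of \textup{(d)}]
A classifying map $X\to BK$ for the principal bundle is covered by a map $\Fl(V)\to EK\times^K\Fl$ which is an isomorphism on fibers. It pulls $[Y_b]$ back to $[\mathcal Y_b]$ and preserves the tautological flags. Pulling back further by $\sigma$ turns a formula for $[Y_b]$ into the same formula for $[D_b]$, with $x_p=c_1((F_p/F_{p-1})^*)$. With $SO(n)$ in place of $K$, the same maps take $[Y_b^\pm]$ to $[D_b^\pm]$ and the universal Euler class to that of $V$.
\end{proof}

\begin{remark}
In \cite{Wys13} the variables are described as $c_1(F_p/F_{p-1})$. With the usual sign convention the dual is required: the quadric of isotropic lines has class $2c_1(F_1^*)$. The formulas are homogeneous, so this affects only an overall sign and the choice of sign of $e$.
\end{remark}

\appendix
\section*{Appendix: Formulas for $n=4$}
The rows below follow the chain $(1,4)(2,3)\xrightarrow{1}(1,3)(2,4)\xrightarrow{2}(1,2)(3,4)$. They illustrate \eqref{eq:three} and agree with the tables in \cite{Wys13}.
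\[
\begin{array}{|c|l|l|}
\hline
b & [Y_b^{Sp}] & [Y_b^\pm]\\ \hline
(1,4)(2,3) & (x_1+x_2)(x_1+x_3) & 2(x_1x_2\pm e)(x_1+x_2)(x_1+x_3)\\ \hline
(1,3)(2,4) & x_1+x_2 & 2(x_1x_2\pm e)(x_1+x_2)\\ \hline
(1,2)(3,4) & 1 & 2x_1(x_1+x_2+x_3)\pm2e\\ \hline
\end{array}
\]

\end{document}
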